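# Quantum granularity of supermixed solitons in rings of any size: a hierarchy of staircases at finite tunnelling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a bosonic binary mixture with repulsive intraspecies and attractive interspecies couplings on a ring of $L$ sites. In a trimer, the supermixed soliton is known to release majority bosons one at a time. We derive this staircase for every $L$, both without tunnelling and, for a large number $N$ of bosons, with it. As the hopping $T$ grows, the sites around the soliton merge with it shell by shell, at $T/U\sim N^{-1/2},N^{-1/8},N^{-1/26},\dots$ for bounded background filling. Between these scales a new staircase appears, whose steps we locate explicitly. After $k$ shells have merged, its Mott-like plateaus are $2+4k/3$ times wider than the elementary step. We prove that the plateaus survive if and only if $T/U\ll N^{-1/(3^{\lfloor L/2\rfloor}-1)}$, and we extend this threshold to growing fillings. At zero tunnelling, we give a sharp condition for the localization of the minority species and exhibit ground states missing from the known trimer diagram.

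## 1. Introduction

Two bosonic species in an optical lattice tend to occupy the same well when their mutual attraction overcomes the intraspecies repulsions. Richaud and Penna [1] showed, within a continuous-variable picture, that this happens in two stages. The minority species localizes first, and the majority species then follows until a supermixed soliton is formed.

In Ref. [2], the same authors found that the second stage is granular. By diagonalizing a trimer with 15 bosons per species, and by comparing the zero-tunnelling energies of a family of Fock states, they obtained a staircase of Mott-like and superfluid-like lobes with widths in the ratio $2:1$. They interpreted the soliton as a particle reservoir and left larger rings open. The persistence of the lobes at finite tunnelling was observed only numerically.

Related staircases are well known in biased double wells [3–5], where interaction blockade has been observed [6]. Quantized binding of bosons to an impurity in a Mott insulator has also been found numerically [7,8]. To our knowledge, the hierarchy described below has not been reported.

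In this work, we determine the staircase on a ring of any fixed size and find how much tunnelling it tolerates. The trimer turns out to be atypical. Its staircase disappears as soon as the Bose-enhanced coupling $T\sqrt N$ between the soliton and its neighbours exceeds $U$. On a larger ring, those neighbours become part of the reservoir, and the granularity reappears one site further out, where the coupling is much weaker. The process repeats until no site is left.

Our derivation starts from the full two-species Hamiltonian and assumes no ansatz for the ground state. Its main tool is an exact sum-of-squares representation of the reservoir Hamiltonian, which gives its charging energy with vanishing error even though its zero-point energy diverges.

## 2. The two-species model

On a ring of $L\ge3$ sites, consider

$$
H=-T_a\mathcal T_a-T_b\mathcal T_b+\sum_j\Big[\frac{U_a}{2}n_j(n_j-1)+\frac{U_b}{2}m_j(m_j-1)+Wn_jm_j\Big]. \tag{1}
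$$

Here $n_j=A_j^\dagger A_j$, $m_j=B_j^\dagger B_j$, $\mathcal T_a=\sum_j(A_{j+1}^\dagger A_j+\mathrm{h.c.})$, and $\mathcal T_b$ is defined likewise. The totals $N_a=:N$ and $N_b\ge2$ are fixed, $U_a,U_b>0$, and $W<0$. As in Refs. [1,2], we set

$$
\alpha=\frac{W}{\sqrt{U_aU_b}},\qquad \beta=\frac{N_b}{N_a}\sqrt{\frac{U_b}{U_a}}\le1 .
$$

We take $U_a=1$ as the energy unit and define

$$
t=T_a,\qquad w=|W|,\qquad g=w^2-U_b,\qquad x=N-wN_b=N(1+\alpha\beta).
$$

The control parameter $x$ is varied through $W$. Up to a constant, the interaction energy is

$$
\frac12\sum_j(n_j-wm_j)^2+\frac g2\Big(N_b^2-\sum_jm_j^2\Big). \tag{2}
$$

We shall also need the minimum $v_n(Q)$ of $\frac12\sum_{j=1}^nu_j^2$ over integers with sum $Q$. It is attained exactly when the $u_j$ differ by at most one, and therefore

$$
v_n(Q+1)-v_n(Q)=\lfloor Q/n\rfloor+\tfrac12 . \tag{3}
$$

## 3. The zero-tunnelling picture

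### 3.1. The staircase on a ring of $L$ sites

Let $T_a=T_b=0$ and suppose that

$$
g\,(N_b-1)>\tfrac14 . \tag{4}
$$

*Then every minimum-energy Fock state has all species-b bosons on one site. Exactly $K$ species-a bosons lie outside that site when $x_{K-1}<x<x_K$, where*

$$
x_K=K+1+\Big\lfloor\frac{K}{L-1}\Big\rfloor\quad(K\ge0),\qquad x_{-1}=-\infty . \tag{5}
$$

*The degeneracy on this plateau is $L\binom{L-1}{K\bmod(L-1)}$.*

To prove this, consider first $x<0$, that is, $|\alpha|\beta>1$. In terms of the normalized populations $\hat n=n/N$ and $\hat m=m/N_b$, the energy is a constant plus

$$
N^2\Big[\tfrac12|\hat n-\hat m|^2-\tfrac12(1-\beta^2)|\hat m|^2-(|\alpha|\beta-1)\,\hat n\cdot\hat m\Big].
$$

Placing all bosons on one site minimizes each term, and no other configuration minimizes the last one.

Now let $x\ge0$. Suppose that a minimizer has species b on a set $\mathcal S$ of $p\ge2$ sites. Put $\delta_j=n_j-wm_j$ and $\Delta=\sum_{\mathcal S}\delta_j$.

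We must have $\Delta\ge0$. Otherwise, since $\sum_j\delta_j=x\ge0$, there would be a site $i\in\mathcal S$ with $\delta_i<0$ and a site $j\notin\mathcal S$ with $n_j\ge1$. Moving a boson from $j$ to $i$ would change the energy by $\delta_i+1-n_j<0$.

Write $\Delta/p=s+\varphi$, with $s\ge0$ an integer and $0\le\varphi<1$. Gather species b on one site of $\mathcal S$. Put $s+1$ species-a bosons on $\lfloor p\varphi\rfloor$ of the other $p-1$ sites, $s$ on the rest of them, and the remainder on the chosen site. All the new $\delta_j$ in $\mathcal S$ lie in $[s,s+1]$, so the populations are non-negative and the variance of these $\delta_j$ is at most $1/4$. Their mean is unchanged. The first term of (2) thus increases by at most $p/8$, while the second decreases by

$$
\frac g2\sum_{\mathcal S}m_j(N_b-m_j)\ge\frac g2\,p\,(N_b-1)>\frac p8 .
$$

This contradicts minimality.

With species b localized, it remains to minimize $\frac12(x-K)^2+v_{L-1}(K)$. By (3), its increment is $x_K-x$, which proves (5). The degeneracy counts the positions of the soliton and of the excess background bosons. For $L=3$, formula (5) gives the stripes of Ref. [2].

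### 3.2. Fragmented ground states

The constant $1/4$ in (4) is optimal for every $L$. Take $w=1/2$, $N_b$ even, and $x>0$ not a multiple of $L$. The best states with localized species b have integer $\delta_j$, taking both values $s$ and $s+1$. Choose one site with each value, and give the two sites $m=(N_b-1,1)$ and $n=(s+N_b/2,\,s+1)$. Both now have $\delta_j=s+\frac12$, and the energy changes by $g(N_b-1)-\frac14$. Species b is therefore fragmented whenever $g(N_b-1)<1/4$.

Such states occur in the trimer of Ref. [2]. For $N=N_b=15$, $W=-1/3$ and $U_b=1/10$, one has $\alpha^2=10/9$. This lies beyond the value $1+(\beta N)^{-2}=47/45$ at which that work places the onset of the staircase. However, the best state with localized species b has energy $15/2$ and the uniform state has energy $8$, whereas $|8,4,3;14,1,0\rangle$ has energy $223/30<15/2$.

## 4. Beyond the zero-tunnelling picture: a hierarchy of staircases

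### 4.1. Asymptotically exact results

Fix $L$ and let $N\to\infty$, with $N_b/N$ and $U_b$ bounded away from zero and infinity. We examine the part of the staircase where the background filling is close to an integer $\nu\ge0$, which may grow with $N$. We assume $t,T_b>0$ and

$$
\beta+L\nu/N\le1-c,\qquad(\nu+1)\,t\to0,\qquad T_b\to0 . \tag{6}
$$

Throughout, $c,c'>0$ and the constants implicit in $\lesssim$ and $\asymp$ are independent of $N$. The first condition keeps the system away from the border $\alpha=-1$. The second says that the background alone would be in the atomic limit.

Let $r=\lfloor L/2\rfloor$. The relevant tunnelling scales are

$$
\boxed{\;t_l=\big[N(\nu+1)^{3^{l-1}}\big]^{-1/(3^l-1)},\qquad l=1,\dots,r.\;} \tag{7}
$$

They arise from the recursion $R_0=N$, $R_l^3=t^2R_{l-1}$, through

$$
\Lambda_l:=(\nu+1)R_l^3=(t/t_l)^{3-3^{1-l}} .
$$

By (6), $\Lambda_{l+1}=o(\Lambda_l^{1/3})$. After passing to a subsequence, we may therefore assume that there is a $k\in\{0,\dots,r\}$ such that $t/t_l\to\infty$ for $l\le k$, while $t/t_{k+1}$ has a finite limit if $k<r$.

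Let $|j|$ be the distance of site $j$ from the soliton. We call the sites with $1\le|j|\le k$ *inner* and those with $|j|>k$ *outer*. For $k<r$, there are $L_k=L-2k-1$ outer sites. Set $z_0=\sqrt{N-(L-1)\nu}$ and $z_j=0$ on outer sites. On inner sites, let $z_j$ be the unique positive solution of

$$
(z_j^2-\nu)\,z_j=t\,(z_{j-1}+z_{j+1}). \tag{8}
$$

For inner sites, define

$$
\rho_j=z_j^2,\qquad\varepsilon_j=\rho_j-\nu,\qquad\eta_j=\frac{\varepsilon_j}{\rho_j},\qquad\kappa_j=\frac{2}{2+\eta_j},\qquad C=1+\sum_{\rm in}\kappa_j . \tag{9}
$$

The number $C$ is the capacitance of the reservoir formed by the soliton and the inner sites. We scan the control parameter over the window

$$
x=L\nu+\sum_{\rm in}\varepsilon_j+\xi_*+y, \tag{10}
$$

where $y$ ranges over an arbitrary bounded interval. The bounded shift $\xi_*$ is given explicitly in (25), and it vanishes for $k=0$.

Let $K_l$ be the number of species-a bosons at distance greater than $l$ from the soliton. The ground state of (1) has the following properties.

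**(A) Localization.** *With probability tending to one, all species-b bosons occupy a single site, which defines the position of the soliton.*

**(B) The $k$-th staircase.** *Let $k<r$ and $t/t_{k+1}\to0$, and put*

$$
\boxed{\;y_Q=Q+\tfrac12+C\Big(\Big\lfloor\frac Q{L_k}\Big\rfloor+\tfrac12\Big).\;} \tag{11}
$$

*If $y$ stays in $(y_{Q-1},y_Q)$, away from the endpoints, then with probability tending to one $K_k=L_k\nu+Q$ and the outer populations differ by at most one. Here $Q\ge-L_k\nu$, and the plateau $K_k=0$ has no left endpoint. The ground-state energy is*

$$
\mathrm{const}+\nu x-\tfrac12(N-x)^2+\min_Q\Big[\frac{(y-Q)^2}{2C}+v_{L_k}(Q)\Big]+o(1), \tag{12}
$$

*with a constant independent of $y$.*

**(C) Intermediate crossovers.** *Let $k+1<r$, and let $t/t_{k+1}$ have a positive limit. Along a subsequence, and for $y$ outside a discrete set, $K_{k+1}-L_{k+1}\nu$ converges in probability to a piecewise constant function of $y$ with infinitely many jumps.*

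**(D) Loss of granularity.** *If $t/t_r$ is bounded away from zero, then for all bounded $y$ and all $l<r$,*

$$
\limsup_{N\to\infty}\ \max_K\ \mathrm{Prob}(K_l=K)<1 .
$$

*If $t/t_r\to\infty$, this limit is zero.*

The plateaus of filling $\nu$ are thus sharp if and only if $t\ll t_r$. For the trimer, this reads $t\ll[N(\nu+1)]^{-1/2}$.

According to (11), each period of the staircase contains one commensurate (Mott-like) plateau of width $1+C$ and $L_k-1$ incommensurate (superfluid-like) plateaus of width $1$. For bounded $\nu$, one has $\eta_j\to1$ and hence $C\to1+4k/3$. The first four staircases are then as follows.

| Merged shells $k$ | Tunnelling range | Ring sizes | Mott-like width |
|---|---|---|---|
| 0 | $t\ll N^{-1/2}$ | $L\ge3$ | $2$ |
| 1 | $N^{-1/2}\ll t\ll N^{-1/8}$ | $L\ge4$ | $10/3$ |
| 2 | $N^{-1/8}\ll t\ll N^{-1/26}$ | $L\ge6$ | $14/3$ |
| 3 | $N^{-1/26}\ll t\ll N^{-1/80}$ | $L\ge8$ | $6$ |

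The staircase of Ref. [2] is the first row with $L=3$.

### 4.2. Analytic treatment

We first freeze species b and rewrite the remaining Hamiltonian as a reservoir coupled to the outer sites. We then solve the reservoir, bound the discarded terms, and take the limit. Operator identities are understood on rapidly decreasing Fock-space vectors, which form a core. Estimates on vectors refer to their norms.

#### Size of the amplitudes

The largest root of $z^3-\nu z=f$ increases with $f\ge0$ and is at least $\max(\sqrt\nu,f^{1/3})$. Since $R_l$ decreases with $l$, the choice $z_j=2(\nu+R_{|j|})^{1/2}$ makes the left side of (8) larger than the right side. Monotone iteration therefore gives a positive solution below this choice.

The solution is unique. If $z_j/z_j'$ had a maximum greater than one for two solutions, dividing (8) by the amplitude at that site would give $z_j^2\le z_j'^2$.

Induction on $|j|$ supplies the matching lower bound, so $\rho_j\asymp\nu+R_{|j|}$. Put

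$$
d_j=\sqrt{\varepsilon_j\rho_j},\qquad d=\max_jd_j,
$$

with $d=0$ if $k=0$. Note that $\varepsilon_j\le d_j\le\rho_j$. Equation (8) gives $d_j^2=tz_j(z_{j-1}+z_{j+1})$, so that $d_j^4\gtrsim R_{|j|}^3(\nu+R_{|j|})$. Since $\Lambda_{|j|}\to\infty$, we obtain

$$
d_j\to\infty,\qquad d^2\lesssim t\sqrt{N(\nu+R_1)}\lesssim N,\qquad \eta_j^{-1/2}=\rho_j/d_j\lesssim\nu+1 . \tag{13}
$$

For the last estimate, either $\eta_j\ge1/2$ or $\rho_j\le2\nu$.

On the shell $|j|=k+1$, the quantity $f=t(z_{j-1}+z_{j+1})$ satisfies

$$
(\nu+1)f^2\asymp\Lambda_{k+1}+t^2\nu(\nu+1). \tag{14}
$$

Thus $f\sqrt{\nu+1}$ is bounded, and it tends to zero exactly when $t/t_{k+1}$ does.

#### Freezing of the minority species

Define

$$
h(\sigma)=\tfrac12\sum_j(n_j-\sigma_j-\nu)^2-t\mathcal T_a,
$$

and let $E(\sigma)$ be its lowest eigenvalue. By (2),

$$
H=E_{\rm bg}+h(wm)+\frac g2\Big(N_b^2-\sum_jm_j^2\Big)-T_b\mathcal T_b,
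$$

where $E_{\rm bg}=\mathrm{const}+\nu x-\frac12(N-x)^2$. Let $\sigma^0$ correspond to all of species b on site $0$, and write $h=h(\sigma^0)$ and $E=E(\sigma^0)$. From (10) and (13), $x-L\nu=O(\sqrt N)$. Condition (6) then gives $g\ge c$ and $w=O(1)$.

Since $\mathcal T_a\le2N$, Minkowski's inequality shows that $[2\langle h(\sigma)\rangle+4tN]^{1/2}$ is 1-Lipschitz in $\sigma$ in every state. So is its infimum $F(\sigma)=[2E(\sigma)+4tN]^{1/2}$. Consequently,

$$
E(\sigma)\ge E-F(\sigma^0)\,|\sigma-\sigma^0| .
$$

The Fock state with $n_j=\nu$ for $j\neq0$ gives $F(\sigma^0)=O(\sqrt N)$.

Suppose that $p\ge1$ species-b bosons lie outside their most populated site, which we label $0$. Then $|wm-\sigma^0|\le2wp$ and $N_b^2-\sum m_j^2\ge pN_b$. Such a configuration lies at least $cN$ above $E$.

Let $P$ project onto $p=0$. We have $P\mathcal T_bP=0$, $\|\mathcal T_bP\|\le\sqrt{2N_b}$ and $\|\mathcal T_b\|\le2N_b$. Hence $\mathcal T_b\le P+4N_b(1-P)$, and

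$$
H-E_{\rm bg}-E\ \ge\ P\,[h(wm)-E-T_b]\,P+cN(1-P).
$$

The ground-state energy is at most $E_{\rm bg}+E$, so (A) follows, and that energy equals $E_{\rm bg}+E+o(1)$. By the Perron–Frobenius theorem, the ground state is unique and translation invariant. Its normalized component with the soliton on site $0$ has $\langle h\rangle=E+o(1)$. It therefore suffices to describe all states with this last property.

#### Separation of the reservoir

We eliminate $n_0=N-K_0$ and work in the Fock space of the other sites, as in number-conserving Bogoliubov theory [9]. For $j\ne0$, put

$$
a_j=A_j-z_j,\qquad Y_j=a_j^\dagger a_j,\qquad u_j=\begin{cases}n_j-\rho_j&\text{(inner)},\\ n_j-\nu&\text{(outer)}.\end{cases}
$$

Let $Q=\sum_{\rm out}u_j$ and $\tilde K=\sum_{j\ne0}(n_j-\nu)$. The operator $A_j^\dagger A_0$ becomes $A_j^\dagger(z_0^2-\tilde K)_+^{1/2}$. This expression extends $h$ to the whole Fock space and leaves the physical subspace $K_0\le N$ invariant.

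We use the two identities

$$
A_i^\dagger A_j+\mathrm{h.c.}=(a_i^\dagger a_j+\mathrm{h.c.})+z_i(A_j+A_j^\dagger)+z_j(A_i+A_i^\dagger)-2z_iz_j,
$$

$$
\tfrac12(n_j-\nu)^2-\varepsilon_jz_j(A_j+A_j^\dagger)=\tfrac12u_j^2+\varepsilon_jY_j+\mathrm{const}\qquad(j\text{ inner}).
$$

Together with (8) and (10), they give exactly $h=\mathrm{const}+h_*+h'$, with a constant independent of $y$, where

$$
h_*=\mathcal H(\xi_*+y-Q)+\frac12\sum_{\rm out}u_j^2-f\sum_{|j|=k+1}(A_j+A_j^\dagger), \tag{15}
$$

$$
\mathcal H(\xi)=\frac12\Big(\sum_{\rm in}u_j-\xi\Big)^2+\sum_{\rm in}\Big(\frac12u_j^2+\varepsilon_jY_j\Big), \tag{16}
$$

$$
h'=-t\sum_{j=1}^{L-2}a_{j+1}^\dagger a_j-t\sum_{|j|=1}A_j^\dagger\Big[(z_0^2-\tilde K)_+^{1/2}-z_0\Big]+\mathrm{h.c.} \tag{17}
$$

Let $V_j=\sqrt{\eta_j}\,Y_j$ and $e_*=\inf\mathcal H(\xi_*)$. We shall prove that $e_*=O(1+d)$ and

$$
\mathcal H(\xi)-e_*\ge c\Big(\xi^2+\sum_jV_j^2\Big)-c'\qquad\text{for all real }\xi, \tag{18}
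$$

$$
\inf\mathcal H(\xi)=e_*+\frac{(\xi-\xi_*)^2}{2C}+o(1)\qquad\text{uniformly for bounded }\xi . \tag{19}
$$

We shall also show that the infimum in (19) is attained, up to $o(1)$, by unit vectors $\psi_\xi$ with $\|\psi_\xi-\psi_0\|\to0$. For $k=0$ these facts are immediate. In the next three steps, all indices refer to inner sites.

#### An exact sum of squares

Introduce the canonical pairs $q_j=z_j(a_j+a_j^\dagger)$ and $p_j=(a_j-a_j^\dagger)/(2iz_j)$. Then

$$
u_j=q_j+Y_j,\qquad Y_j=\frac{q_j^2}{4\rho_j}+\rho_jp_j^2-\frac12,\qquad[Y_j,p_j]=\frac{iq_j}{2\rho_j}. \tag{20}
$$

In particular, $\varepsilon_jY_j=\frac14\eta_jq_j^2+d_j^2p_j^2-\frac12\varepsilon_j$.

The Bogoliubov approximation would replace $u_j$ by $q_j$. The terms it discards are not small on the scale of a step, so we keep them inside the squares. Completing squares to absorb cubic terms is also a tool in the theory of dilute Bose gases [10].

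Let $\eta$ and $D$ be the diagonal matrices with entries $\eta_j$ and $d_j$, and let $\mathbf 1=(1,\dots,1)^T$. Define

$$
M=I+\mathbf 1\mathbf 1^T+\tfrac12\eta,\qquad S=\big(\tfrac12DMD\big)^{1/2}D^{-1},\qquad G=D^{-1}S,\qquad\Pi=I-\tfrac12M^{-1}\eta .
$$

Since $S^TS=M/2$, both $S$ and $S^{-1}$ are bounded, however different the $d_j$ may be. The matrix $G$ is symmetric and positive, with

$$
\|G\|\to0,\qquad G_{jj}=O(1/d_j),\qquad(G^{-1})_{ij}=(S^{-1})_{ij}d_j=O(\min(d_i,d_j)).
$$

Also, $M^{-1}\mathbf 1=\kappa/C$. Using $SM^{-1}=\frac12(S^{-1})^T$, set

$$
\theta_j=\tfrac12\sqrt{\eta_j}\,(S\Pi)_{jj}=\tfrac12\eta_j^{1/2}S_{jj}-\tfrac18\eta_j^{3/2}(S^{-1})_{jj},
$$

and introduce the vectors of operators

$$
\zeta=\xi\mathbf 1+\tfrac12\eta Y-\theta,\qquad Z=u-M^{-1}\zeta=q+\Pi Y+M^{-1}(\theta-\xi\mathbf 1),\qquad\Gamma=iDp+SZ .
$$

Completing the square in $u$, with $q=u-Y$, gives

$$
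\tfrac12(\mathbf 1\cdot u-\xi)^2+\tfrac12|u|^2+\tfrac14q\cdot\eta q+\theta\cdot q=\tfrac12Z\cdot MZ+\mathcal R(\xi), \tag{21}
$$

$$
\mathcal R(\xi)=\tfrac12\xi^2+\tfrac14|V|^2-\theta\cdot Y-\tfrac12\zeta\cdot M^{-1}\zeta .
$$

Both sides are symmetrically ordered, so (21) holds for operators. The commutators in (20) give

$$
\sum_j\Gamma_j^\dagger\Gamma_j=\sum_jd_j^2p_j^2+\tfrac12Z\cdot MZ-\sum_jd_jS_{jj}-\theta\cdot q .
$$

We thus arrive at the exact identity

$$
\mathcal H(\xi)=e_0+\sum_j\Gamma_j^\dagger\Gamma_j+\mathcal R(\xi),\qquad e_0=\sum_j\Big(d_jS_{jj}-\frac{\varepsilon_j}2\Big)=O(d). \tag{22}
$$

Since $\theta_j=O(\sqrt{\eta_j})$, the remainder $\mathcal R$ is a quadratic polynomial with bounded coefficients in the commuting variables $(\xi,V)$. By (21), its quadratic part is

$$
\min_{u\ \rm real}\Big[\tfrac12(\mathbf 1\cdot u-\xi)^2+\tfrac12|u|^2+\tfrac14|\sqrt\eta\,u-V|^2\Big]\ \ge\ c\,(\xi^2+|V|^2).
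$$

This proves (18) with $e_0$ in place of $e_*$.

#### A matching trial state

Take the normalized state $\Phi(n)\propto e^{-u\cdot Gu/2}$. Because $\|G\|\to0$, Poisson summation shows that the sum of $e^{-u\cdot Gu}$ over a translate of the integer lattice equals its integral times $1+o(1)$, uniformly in the translation. The restriction $n_j\ge0$ removes a vanishing fraction of the weight, since $\rho_j\gg\sqrt{d_j}$. Completing the square in the exponent therefore gives

$$
\langle e^{b\cdot u}\rangle_\Phi\le2\,e^{b\cdot G^{-1}b/4}\qquad\text{for all real vectors }b .
$$

Hence $u_j/\rho_j$ and $(Gu)_j$ have Gaussian tails on a scale $O(d_j^{-1/2})$. The exact formulas

$$
A_j\Phi=z_j\sqrt{1+\frac{u_j+1}{\rho_j}}\;e^{-(Gu)_j-G_{jj}/2}\,\Phi,\qquad A_j^\dagger\Phi=z_j\sqrt{1+\frac{u_j}{\rho_j}}\;e^{(Gu)_j-G_{jj}/2}\,\Phi
$$

can then be expanded. By Taylor's theorem, they equal

$$
z_j\Big[1+\frac{u_j}{2\rho_j}\mp(Gu)_j\Big]\Phi+O(z_j/d_j),
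$$

respectively. Their sum and difference give

$$
V_j\Phi=O(1),\qquad id_jp_j\Phi=-(Su)_j\Phi+O(1).
$$

For bounded $\xi$, it follows that $\zeta\Phi=O(1)$ and $\Gamma\Phi=O(1)$. By (22), $\inf\mathcal H(\xi)=e_0+O(1)$. In particular $e_*=e_0+O(1)$, which completes the proof of (18).

#### The charging energy

Call a sequence of unit vectors $\psi$ *low* if $\Gamma\psi$ and $V\psi$ are bounded. This notion does not depend on the bounded value of $\xi$, and it includes all approximate minimizers of $\mathcal H(\xi)$. For low states, $\langle Y_j\rangle\lesssim\rho_j/d_j$, so (20) gives

$$
\|p_j\psi\|+\|q_j\psi\|/\rho_j=O(d_j^{-1/2}). \tag{23}
$$

We now use $[Z_i,p_j]=i(\delta_{ij}+\Pi_{ij}q_j/2\rho_j)$ and $S^{-1}\Gamma=iG^{-1}p+Z$. They yield

$$
\mathrm{Im}\langle p_j\psi|\Gamma_j\psi\rangle=d_j\langle p_j^2\rangle-\tfrac12S_{jj}+o(1),
$$

$$
\mathrm{Re}\langle Z_j\psi|(S^{-1}\Gamma)_j\psi\rangle=\langle Z_j^2\rangle-\tfrac12d_j(S^{-1})_{jj}+o(d_j).
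$$

The left sides are $o(1)$ and $O(\|Z_j\psi\|)$, respectively. Therefore

$$
d_j\langle p_j^2\rangle=\tfrac12S_{jj}+o(1),\qquad\langle Z_j^2\rangle/d_j=\tfrac12(S^{-1})_{jj}+o(1).
$$

Moreover, $q-Z=M^{-1}\zeta-Y$, so $\sqrt{\eta_j}\,(q_j-Z_j)\psi=O(1)$. Inserting these results in (20), we find that every low state has

$$
\langle\eta_jY_j\rangle=\tfrac18\eta_j^{3/2}(S^{-1})_{jj}+\tfrac12\eta_j^{1/2}S_{jj}-\tfrac12\eta_j+o(1). \tag{24}
$$

Next, let $\mathcal U_\xi=e^{-i\xi\kappa\cdot p/C}$, which translates $q$ by $\xi M^{-1}\mathbf 1$. By (20) and (23), for low states,

$$
\mathcal U_\xi^\dagger Y_j\,\mathcal U_\xi\psi=Y_j\psi+o(1),\qquad\mathcal U_\xi^\dagger\Gamma(\xi)\,\mathcal U_\xi\psi=\Gamma(0)\psi+o(1).
$$

Thus $\mathcal U_\xi$ and its inverse preserve low states. From (22),

$$
\langle\mathcal U_\xi^\dagger\mathcal H(\xi)\mathcal U_\xi-\mathcal H(0)\rangle=\langle\mathcal R(\xi)-\mathcal R(0)\rangle+o(1)=\frac{\xi^2}{2C}-\frac\xi C\sum_j\kappa_j\Big(\tfrac12\langle\eta_jY_j\rangle-\theta_j\Big)+o(1).
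$$

By (24), the last sum equals $\xi_*+o(1)$ for every low state, where

$$
\xi_*=\sum_{\rm in}\kappa_j\Big[\tfrac3{16}\eta_j^{3/2}(S^{-1})_{jj}-\tfrac14\eta_j^{1/2}S_{jj}-\tfrac14\eta_j\Big]. \tag{25}
$$

Minimizing over low states proves (19). If $\psi_0$ is a ground state of $\mathcal H(0)$, we may take $\psi_\xi=\mathcal U_\xi\psi_0$, and (23) gives $\|\psi_\xi-\psi_0\|\to0$.

#### The discarded terms

By (14), the last term of (15) is bounded in modulus by $\frac14\sum_{\rm out}u_j^2+O(1)$. For a sufficiently large constant $c'$, the operator $\mathcal A=h_*-e_*+c'$ then satisfies, by (18),

$$
1+\sum_{\rm in}V_j^2+\sum_{\rm out}u_j^2\lesssim\mathcal A . \tag{26}
$$

Using (13), $\sum_{\rm in}u_j^2\le2\mathcal H$ and $\varepsilon_j\le d$, we also obtain

$$
Y_j\lesssim(\nu+1)\mathcal A\quad(j\ne0),\qquad\tilde K^2\lesssim d^2+\mathcal A . \tag{27}
$$

The first sum in (17) has expectation $O(t(\nu+1))\langle\mathcal A\rangle$. In the second sum, the square bracket is at most $|\tilde K|/z_0$ in modulus. Its contribution is therefore bounded by

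$$
\frac{2t}{z_0}\sum_{|j|=1}\|A_j\psi\|\,\|\tilde K\psi\|\lesssim\frac{t\,(1+\nu+R_1)^{1/2}(1+d)}{\sqrt N}\,\langle\mathcal A\rangle .
$$

By (13) and $R_1^{3/2}=t\sqrt N$, the square of this coefficient is $O(t^2+t^3(\nu+1)^{3/2})$, which vanishes. Altogether,

$$
|\langle h'\rangle|\le o(1)\,\langle\mathcal A\rangle .
$$

Since $\inf\mathcal A=O(1)$, the operators $h_*$ and $h_*+h'$ have the same lowest energy up to $o(1)$, and the same approximate minimizers. The unphysical subspace plays no role, because there $\tilde K>z_0^2\ge N/L$, and (27) gives $\mathcal A\gtrsim N^2$.

#### The limiting Hamiltonian

Let $k<r$. Pass to a subsequence along which $y$ and $C$ converge, $f\sqrt{\nu+1}\to\lambda$, and $\nu$ is either constant or divergent. On the outer variables $u_j$, define

$$
H_\infty=\frac{(y-Q)^2}{2C}+\frac12\sum_{\rm out}u_j^2-\lambda\sum_{|j|=k+1}(X_j+X_j^\dagger). \tag{28}
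$$

For constant $\nu$, one has $u_j\ge-\nu$ and $X_j=A_j/\sqrt{\nu+1}$. For divergent $\nu$, one has $u_j\in\mathbb Z$ and $X_j$ is the unit shift. In both cases, $H_\infty$ has compact resolvent.

For a finitely supported unit vector $\chi$, consider the state $\sum_u\chi(u)\,|u\rangle\otimes\psi_{\xi_*+y-Q}$. The overlaps of the $\psi_\xi$ tend to one, so (19) shows that its $h_*$-energy is $e_*+\langle\chi|H_\infty|\chi\rangle+o(1)$.

Conversely, (26) bounds $\langle\sum_{\rm out}u_j^2\rangle$ for approximate minimizers. Their outer reduced density matrices therefore converge in trace norm along a subsequence, to some $\varrho$. The hopping expectations also converge, because the matrix elements grow at most as $(1+|u_j|)^{1/2}$. Fatou's lemma, together with (18) and (19), gives

$$
\liminf\,\langle h_*-e_*\rangle\ge\mathrm{Tr}\,\varrho H_\infty .
$$

Hence $\inf h_*-e_*\to\inf H_\infty$, and every such $\varrho$ is supported on the ground space of $H_\infty$.

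*Proof of (B).* Here $\lambda=0$, so $H_\infty$ is diagonal. Its minimum at fixed $Q$ is the bracket in (12). By (3), the increment of that bracket is $(y_Q-y)/C$, and $y_Q$ is strictly increasing. This gives (11) and (12). Since every subsequence has a further subsequence of the above kind, they hold along the whole sequence.

*Proof of (C).* Here $\lambda>0$, and $H_\infty$ conserves the populations beyond shell $k+1$. If $Q'$ is the sum of $u_j$ over those sites, the lowest energy at fixed $Q'$ is $\tilde e(y-Q')+v_{L_{k+1}}(Q')$. The function $\tilde e$ is the ground-state energy of (28) restricted to shell $k+1$.

That eigenvalue is simple by the Perron–Frobenius theorem, so $\tilde e$ is real analytic [11]. It also obeys $\tilde e(y)\ge cy^2-c'$. Two distinct branches cannot coincide identically, since $\tilde e$ would then grow at most linearly. Only finitely many branches compete on a bounded interval, so the minimizing $Q'$ is unique and locally constant outside a discrete set. Finally, if one branch remained minimal for all large $y$, comparison with the next would bound $\tilde e(y)-\tilde e(y-1)$ from above. This again contradicts quadratic growth.

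*Proof of (D).* Either $k=r$, or $k=r-1$ and $\lambda>0$. In the second case, the hopping in (28) connects all outer configurations. The ground state of $H_\infty$ is then unique and strictly positive, which proves the claim for $K_{r-1}$.

In all remaining cases, $K_l$ includes the population of an inner site $j$. Write $A_j=J_j\sqrt{n_j}$, where $J_j$ is the unit lowering operator. The inequality $A_j+A_j^\dagger\le2\sqrt{n_j}+1$ gives $(\sqrt{n_j}-z_j)^2\le Y_j+z_j$. By (26), $\langle Y_j\rangle/\rho_j\to0$, so

$$
\|(J_j-1)\psi\|\le\frac{\|(\sqrt{n_j}-z_j)\psi\|+\|a_j\psi\|}{z_j}\to0 .
$$

It follows that, uniformly in $K$,

$$
\mathrm{Prob}(K_l=K+1)^{1/2}\ge\mathrm{Prob}(K_l=K)^{1/2}-o(1).
$$

Since the probabilities sum to one, their maximum tends to zero. This completes the proof.

## 5. Conclusions

We have determined how the granular formation of a supermixed soliton depends on the size of the ring and on the tunnelling. In Section 3, we derived the zero-tunnelling staircase for every $L$ by minimizing over all Fock states. The condition for its validity has an optimal constant, and fragmented ground states can occur when it fails, already in the trimer.

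In Section 4.1, we presented the finite-tunnelling results. The sequence of Mott-like and superfluid-like plateaus anticipated in Ref. [2] exists on every ring, and it is the first of a hierarchy of up to $\lfloor L/2\rfloor$ staircases, separated by the scales (7). In Section 4.2, we proved these results and gave the reservoir picture a precise form: the soliton and its merged shells act on the remaining sites through the charging energy $(y-Q)^2/2C$. In particular, for bounded filling and $T/U=N^{-\gamma}$ with $\gamma>0$, the granularity survives exactly when $\gamma\,(3^{\lfloor L/2\rfloor}-1)>1$.

The finite-tunnelling statements are asymptotic in $N$ at fixed $L$. They do not cover the limit $L\to\infty$ or the regime in which $(\nu+1)T/U$ does not vanish. A full classification of the fragmented states near $\alpha=-1$ also remains open.
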